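\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
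\newcommand{\fb}{\mathfrak{b}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The Sarkisov program for Poisson structures\\ and polyvector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a birational map between Mori fibre spaces, in any dimension, has a factorisation into Sarkisov links that preserves simultaneously all the polyvector fields that the map preserves. There is no hypothesis on the singularities of the fields. In top degree this contains the volume preserving Sarkisov program of Corti and Kaloghiros. In degree two it is a Sarkisov program for Poisson and symplectic birational maps.
\end{abstract}

\tableofcontents

\section{Introduction}

Corti and Kaloghiros \cite{CK} showed that the Sarkisov program \cite{Corti,HM} can be carried out within the category of Mori fibred log canonical Calabi--Yau pairs and volume preserving maps. Their starting point was the work of Usnich \cite{Usnich} and Blanc \cite{Blanc} on birational maps of the plane that preserve $\frac{dx}{x}\wedge\frac{dy}{y}$. This form is also symplectic, and in higher dimension it is much harder for a map to preserve a symplectic form than to preserve its top power. Both conditions can be expressed by means of polyvector fields: the inverse of a volume form is a field of top degree, and the inverse of a symplectic form is a Poisson bivector.

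We prove that one factorisation respects all polyvector fields at once.

\begin{thm}\label{thm:main}
Let $\vf\colon X\dasharrow X'$ be a birational map between complex Mori fibre spaces. Then $\vf$ is a composition of Sarkisov links with the following property: every polyvector field that is regular on both $X$ and $X'$ is regular on every birational model of $X$ occurring in the links.
\end{thm}

We now explain the terms, give some consequences, and state the factorisation theorem on which the proof rests.

\begin{dfn}
\begin{enumerate}[(1)]
\item A \emph{polyvector field} of degree $j$ on a variety $X$ is an element of $\bigwedge^j\Der_\CC\CC(X)$. We use birational maps to identify function fields, and hence polyvector fields.
\item A polyvector field is \emph{regular} on a normal variety if it has no pole along any prime divisor.
\item A \emph{Mori fibre space} is a projective $\QQ$-factorial terminal variety $X$ with a contraction $X\to S$ of relative Picard number one such that $\dim S<\dim X$ and $-K_X$ is relatively ample. \emph{Sarkisov links} are those of \cite{Corti,CK}. In particular, all the birational models in a link are $\QQ$-factorial and terminal.
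\end{enumerate}
\end{dfn}

A Poisson structure on a normal variety is a regular bivector field $\sigma$ with $[\sigma,\sigma]=0$. This equation can be checked at the generic point, so we obtain:

\begin{cor}
A Poisson birational map between Poisson Mori fibre spaces is a composition of Sarkisov links in which all the birational models and all the maps between them are Poisson.
\end{cor}

For instance, $\sum a_{ij}x_ix_j\,\partial_i\wedge\partial_j$ is regular on $\PP^n$ for any constants $a_{ij}$. The corollary therefore applies to all birational symplectomorphisms of a torus with an invariant symplectic form.

\begin{rem}
\begin{enumerate}[(1)]
\item Let $\vf\colon(X,D)\dasharrow(X',D')$ be a volume preserving map of Mori fibred Calabi--Yau pairs, with volume form $\Omega$. Then $\Omega^{-1}$ is regular on $X$ and $X'$. Its divisor of zeros makes every model in Theorem~\ref{thm:main} a Calabi--Yau pair crepant to $(X,D)$. This is the main theorem of \cite{CK}.
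\item In degree one, Theorem~\ref{thm:main} is the infinitesimal form of Floris's Sarkisov program for connected algebraic groups \cite{Floris}. For Poisson birational maps of surfaces, see Rains \cite{Rains}.
\end{enumerate}
\end{rem}

The theorem does not extend to symmetric tensors.

\begin{exa}
Let $\vf\colon\PP^2\dasharrow\PP^2$ be a monomial map that is not an isomorphism. Let $v_1,v_2,v_3$ be the rays of the source and $v_4,v_5,v_6$ those of the target, and assume that none of them is $-v_1$, $-v_2$ or $-v_3$. The first link blows up a point. If the torus invariant vector fields stay regular, this is a fixed point, with exceptional ray $-v_1$ say. Choose a character $x^m$ with $\langle m,v_1\rangle>0$ and regard the $v_i$ as invariant vector fields. The symmetric tensor $x^m\prod v_i^{\max(0,-\langle m,v_i\rangle)}$ is regular on both planes, but has a pole along the exceptional curve.
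\end{exa}

Most of our work goes into the following statement, which involves no Mori fibration.

\begin{thm}\label{thm:chain}
A birational map $X\dasharrow X'$ between projective $\QQ$-factorial terminal varieties factors into birational morphisms of normal projective varieties
\[
\xymatrix@C=14pt@R=16pt{
 & Z_1\ar[dl]\ar[dr] & & \cdots\ar[dl]\ar[dr] & & Z_r\ar[dl]\ar[dr] & \\
X=Y_0 & & Y_1 & & Y_{r-1} & & Y_r=X'}
\]
such that the $Z_i$ are $\QQ$-factorial and terminal, and every polyvector field regular on $X$ and $X'$ is regular on all the $Z_i$.
\end{thm}

In \cite{CK} the unwanted divisors on a common resolution are removed by the MMP of the Calabi--Yau pair. A general polyvector field provides no such pair, and we have to work with graded linear series that need not be finitely generated. In Section~\ref{sec:ext} we prove an extension theorem suited to these series. In Section~\ref{sec:marked} we use it to extract divisors to which the fields are tangent, prove that such extractions terminate, and deduce Theorem~\ref{thm:chain}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

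\section{An extension theorem for polyvector fields}\label{sec:ext}

We identify a prime divisor $F$ over a variety with its valuation, and write $F(f)$ for $\ord_Ff$. For quasi-monomial valuations and graded sequences of ideals see \cite{JM}.

\begin{dfn}
Let $v$ be a quasi-monomial valuation. Choose functions $x_1,\dots,x_n$ on a smooth model such that $v$ is monomial in some of them, the others are units, and the $\dlog x_i$ are a basis of the logarithmic forms at the centre of $v$.
\begin{enumerate}[(1)]
\item The \emph{logarithmic pole order} of $\sigma=\sum\sigma_I(x\partial_x)_I$ is $p_\sigma(v)=-\min_Iv(\sigma_I)$. It is the maximum of $-v(\sigma(\dlog f_1,\dots,\dlog f_j))$ over all nonzero functions $f_i$, so it is independent of the choices.
\item For a rational pluricanonical form $\eta=f\cdot(\dlog x_1\wedge\dots\wedge\dlog x_n)^q$ we put $A_\eta(v)=v(f)/q$.
\end{enumerate}
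\end{dfn}

Both functions are continuous and rational piecewise linear on each cone of monomial valuations. For a prime divisor $F$, the number $p_\sigma(F)$ is an integer, and
\begin{equation}\label{eq:ord}
-\ord_F\sigma\le p_\sigma(F)\le 1-\ord_F\sigma,\qquad A_\eta(F)=1+\tfrac1q\ord_F\eta .
\end{equation}

The next theorem is related to the extension theorems for differential forms in \cite{GKKP,KS}. The point is that the ring $R$ need not be noetherian.

\begin{thm}\label{thm:ext}
Let $W$ be a smooth projective variety of dimension at least two, and $\cD$ a set consisting of all but finitely many of its prime divisors. Let $R$ be the ring of rational functions regular along all $E\in\cD$. Let $\sigma$ be a polyvector field and $\eta$ a pluricanonical form, both nonzero and regular along all $E\in\cD$.

Suppose that there are $f_1,\dots,f_N\in R$ generating $\CC(W)$ such that $A_\eta(F)>0$ for every divisor $F$ over $W$ with all $F(f_i)\geq0$. Then $p_\sigma(v)\le A_\eta(v)$ for every quasi-monomial valuation $v$ that is nonnegative on $R$.
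\end{thm}

We need special Fujita approximations. Their existence was conjectured by Chi Li and proved by Trusiani \cite{Trusiani}. We include a proof for completeness.

\begin{lem}\label{lem:fujita}
Let $L$ be a big divisor on a smooth projective $n$-fold $W$. There is a sequence of smooth projective models $\pi\colon W'\to W$ and decompositions $\pi^\star L\sim_\QQ M+E$, with $M$ ample and $E\ge0$, such that
\[
M^n\to\vol(L),\qquad E\cdot M^{n-1}\to0,\qquad K_{W'/W}\cdot M^{n-1}\to0 .
\]
\end{lem}

\begin{proof}
The volume is differentiable at $L$. For any sequence of decompositions with $M$ nef and $M^n\to\vol(L)$, and any divisor $D$ on $W$, we have $nM^{n-1}\cdot\pi^\star D\to d\vol_L(D)$. Indeed $\vol(L+tD)\ge M^n+ntM^{n-1}\cdot\pi^\star D-O(t^2)$; see \cite[Theorem~A and Corollary~3.4]{BFJ}. With $D=L$ this gives $E\cdot M^{n-1}\to0$.

For a small rational $\delta>0$, take a decomposition with $M$ ample and $M^n\ge\vol(L)-\delta^2$. The volume of $M+\delta K_{W'}$ lies between $\vol(L)-O(\delta)$ and $\vol(L+\delta K_W)$. This divisor has a minimal model by \cite{BCHM}. Let $M_\delta$ be its nef part on a common resolution $W_\delta$. Then $(M+\delta K_{W_\delta})\cdot M_\delta^{n-1}=M_\delta^n$, and the Khovanskii--Teissier inequality gives
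\[
\delta K_{W_\delta}\cdot M_\delta^{n-1}\le (M_\delta^n)^{1-1/n}\bigl((M_\delta^n)^{1/n}-(M^n)^{1/n}\bigr)\le\tfrac{\delta}{n}\,d\vol_L(K_W)+o(\delta).
\]
By the negativity lemma, the pullback of $L+\delta K_W$ is $\QQ$-linearly equivalent to $M_\delta$ plus an effective divisor. So the first paragraph applies to $M_\delta/(1+c\delta)$, where $cL-K_W$ is big. Hence $K_{W_\delta/W}\cdot M_\delta^{n-1}\to0$. Finally, perturb these nef and big divisors to ample ones.
\end{proof}

In the next proof, the use of Yau's theorem to control tensors follows the method of Enoki, as in \cite{Guenancia}. The auxiliary Monge--Amp\`ere equation is modelled on \cite{GPSS}.

\begin{lem}\label{lem:analytic}
Let $L$ be a big line bundle on a smooth projective $n$-fold $W$. Let
\[
\sigma\in H^0\bigl(\textstyle\bigwedge^jT_W\otimes L\bigr),\qquad \eta\in H^0\bigl(q(K_W+L)\bigr),\qquad s_1,\dots,s_N\in H^0(L)
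\]
be nonzero, and suppose that $\mu=|\eta|^{2/q}/\sum|s_i|^2$ has finite mass. Let $F\subset W$ be a prime divisor and $e$ the asymptotic order of vanishing of $L$ along $F$. Then
\[
\ord_F\sigma+\tfrac1q\ord_F\eta+1\ge 2e .
\]
\end{lem}

\begin{proof}
We write metrics on line bundles additively, as weights, with $dd^c\log|s|^2=[\divisor s]$. Fix a K\"ahler form $\omega$ on $W$ and a smooth weight $h$ on $L$. By \cite{Tian} there is $\alpha>0$ such that $\int e^{\alpha(h-\chi)}\omega^n$ is uniformly bounded over all psh weights $\chi$ on $L$ that are \emph{normalised} by $\sup(\chi-h)=0$.

Let $(W',M,E)$ run through the sequence of Lemma~\ref{lem:fujita}. Constants called $C$ do not depend on the member of the sequence. The numbers $M^i\cdot\pi^\star\omega^{n-i}$ are bounded, because $C\pi^\star\omega-M$ is pseudoeffective.

\smallskip\noindent\emph{Step 1: a K\"ahler metric.}
Put $P=K_{W'/W}+2E$, and consider the weights
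\[
\psi=\log\textstyle\sum|s_i|^2,\qquad \theta=\tfrac1q\log|\pi^\star\eta|^2,\qquad \lambda=\log|s_P|^2
\]
on $\pi^\star L$, $K_{W'}+\pi^\star L$ and $P$. Each has the form $\frac1m\log\sum|t_i|^2$. Replace it by $\frac1m\log(\sum|t_i|^2+\delta e^{mu_0})$, where $0<\delta<1$ and $u_0$ is a smooth weight, equal to $h$ in the case of $\psi$. The resulting smooth weights $\tilde\psi,\tilde\theta,\tilde\lambda$ all have curvature at least $-\rho$, for a smooth form $\rho\ge0$. For fixed $W'$, as the parameters $\delta$ tend to zero, $\rho$ stays bounded and tends to zero locally uniformly off a divisor.

Take the parameter for $\theta$ much smaller than that for $\psi$. Then $e^{\tilde\theta-\tilde\psi}$ is at most $\mu$ plus an arbitrarily small smooth volume form. By Yau's theorem \cite{Yau} there is a K\"ahler form $g\in c_1(M)$ with
\[
g^n=c\,e^{\tilde\theta-\tilde\psi},\qquad C^{-1}\le c\le C .
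\]
For fixed $W'$ these densities are bounded in $L^{a}$ for some $a>1$. So the potentials of $g$ are bounded by \cite{Kolodziej}, and the Chern--Levine--Nirenberg inequality shows that $\int\rho\wedge g^{n-1}$ tends to zero with the parameters. We can therefore choose the parameters so that, along the sequence:
\begin{enumerate}[(i)]
\item the positive measure $\nu=(\rho+dd^c\tilde\lambda)\wedge g^{n-1}$ has mass tending to zero;
\item $\kappa=e^{\lambda-\tilde\lambda}\le1$ tends to $1$ in measure on $W$;
\item $g^n$ is at most $C\mu$ plus a measure whose mass tends to zero.
\end{enumerate}

\noindent\emph{Step 2: the Bochner inequality.}
Let $\phi$ be the normalised psh weight on $L$ whose pullback has curvature $g+[E]$. Put
\[
u=\log\bigl(\kappa\,|\sigma|_g^2\,e^{\tilde\psi-2\phi}\bigr).
\]
The poles of $\sigma$ on $W'$ are bounded by $K_{W'/W}$, so $e^u$ is a smooth function on $W'$. We have $\Ric g\le\beta$, where $\beta=dd^c\tilde\psi+\rho\ge0$. The eigenvalues of the mean curvature of $\bigwedge^jT_{W'}$ are sums of $j$ Ricci eigenvalues, so they are at most the trace of $\beta$. Hence, wherever $u$ is finite,
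\begin{equation}\label{eq:bochner}
dd^cu\wedge g^{n-1}\ge(-\beta+dd^c\tilde\psi-2g-dd^c\tilde\lambda)\wedge g^{n-1}=-2g^n-\nu .
\end{equation}

\noindent\emph{Step 3: a bound in measure.}
Fix $\ve>0$, on which constants may now depend, and put $\Lambda=(1+2/\ve)^n$. The functions $|\sigma|^2_ge^{-h}\le C\,g^j\wedge\omega^{n-j}/\omega^n$ and $h-\phi$ are bounded in $L^1(\omega^n)$. So by (iii) there is a constant $C_1$ such that the closed set
\[
\Omega=\{u+\ve(h-\phi)\ge C_1\}\cup\Supp E
\]
eventually has $g^n$-measure less than $M^n/(2\Lambda)$. By Yau's theorem there is a K\"ahler form $g'\in c_1(M)$ with $g'^n\ge\Lambda g^n$ on $\Omega$. Let $\chi$ be the normalised weight with curvature $g'+[E]$, and put $w=u+\ve(\chi-\phi)$.

The set $\{w\ge C_1\}$ lies in $\Omega$. There the inequality of arithmetic and geometric means gives $g'\wedge g^{n-1}\ge(1+2/\ve)g^n$, so $dd^cw\wedge g^{n-1}\ge-\nu$ by \eqref{eq:bochner}. Integrating against $y=\min(\max(w-C_1,0),1)$, we find
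\[
\int dy\wedge d^cy\wedge g^{n-1}\le\nu(W')\to0 .
\]
Now $g^n\ge C^{-1}|\eta|^{2/q}e^{-h}$ and $\int g\wedge\omega^{n-1}\le C$. By the Cauchy--Schwarz inequality, $dy\to0$ in $L^1_{\mathrm{loc}}$ on the connected manifold $W\setminus\divisor\eta$. (The indeterminacy locus of $\pi^{-1}$ is removable for the bounded function $y$.) Also $y$ vanishes off $\Omega$, hence on a set of $\mu$-measure at least $C^{-1}$. By the Poincar\'e inequality, $y\to0$ in measure.

\smallskip\noindent\emph{Step 4: conclusion.}
Diagonalising $g$ with respect to $\omega$ gives $|\sigma|_\omega^2\,g^n\le C|\sigma|_g^2\,g^{n-j}\wedge\omega^j$. Outside a set whose measure tends to zero we have $w\le C_1+1$ and $\kappa\geq\frac12$, and hence
\[
|\sigma|_\omega^2\,|\eta|^{2/q}e^{-2\phi}\,e^{\ve(\chi-h)}\le C\,g^{n-j}\wedge\omega^j .
\]
The right hand side has bounded integral. Take a small polydisc at a general point of $F=\{x=0\}$. As $\ord_FE\ge e$, we have $\phi\le e\log|x|^2+C$ there. Given $0<a<1$, choose $\ve$ with $\ve a/(1-a)\le\alpha$. H\"older's inequality and Fatou's lemma show that $(|\sigma|_\omega^2|\eta|^{2/q}|x|^{-4e})^a$ is integrable on the polydisc. Letting $a\to1$ proves the lemma.
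\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Blow up $W$, keeping the same set of valuations $\cD$, so that $(1:f_1:\dots:f_N)$ is a morphism whose polar divisor $H$ has simple normal crossings together with $\divisor\eta$. By hypothesis $|\eta|^{2/q}/(1+\sum|f_i|^2)^a$ has finite mass for a large integer $a$. Choose a divisor $L\ge aH$, with no component in $\cD$, so large that $\sigma$ and $\eta$ define sections of $\bigwedge^jT_W\otimes L$ and $q(K_W+L)$. Then $L$ is big. Put
\[
\ell(v)=\sup\{-v(f)/m \mid m>0,\ 0\ne f\in H^0(mL)\}.
\]
Since $1\in H^0(mL)\subset R$, we have $\ell(v)=0$ if $v$ is nonnegative on $R$.

Let $F$ be any divisor over $W$. Apply Lemma~\ref{lem:analytic} on a smooth model containing $F$, after adding an effective exceptional divisor to the pullback of $L$. This does not change $\ell$. We get $\ord_F\sigma+A_\eta(F)+2\ell(F)\ge0$, so by \eqref{eq:ord}
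\[
p_\sigma(F)\le A_\eta(F)+2\ell(F)+1 .
\]
The given $v$ lies in a cone of monomial valuations of dimension at least two. In this cone write $v=\lim F_i/m_i$, where $m_i\to\infty$ and the weights of $F_i/m_i$ are at least those of $v$. Then $\limsup\ell(F_i)/m_i\le\ell(v)=0$. Divide the inequality for $F_i$ by $m_i$ and pass to the limit.
\end{proof}

\section{Birational geometry of marked varieties}\label{sec:marked}

\subsection{Basic setup}

We shall use induction on the dimension, by passing to generic fibres and by adjunction. The first operation enlarges the ground field and the second introduces a normal bundle. The following definition allows for both.

\begin{dfn}
A \emph{marked variety} consists of:
\begin{enumerate}[(i)]
\item a projective $\QQ$-factorial klt variety $V$ over a finitely generated extension $k$ of $\CC$;
\item a $\GG_m^b$-torsor over $V$, for some $b\ge0$;
\item a finite set $\Sigma$ of invariant polyvector fields that are regular on this torsor.
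\end{enumerate}
The derivations are over $\CC$. Dimensions, canonical divisors and valuations are over $k$, which we take to be $H^0(\oo_V)$.

In a rational trivialisation, write $\sigma\in\Sigma$ as $\sum\sigma_I\wedge(t\partial_t)_I$, where the $\sigma_I$ are polyvector fields of $k(V)$. Let $p(v)$ be the maximum of $0$ and of all the $p_{\sigma_I}(v)$. A divisor $F$ over $V$ is \emph{tangent} if $p(F)=0$.
\end{dfn}

The number $\max_Ip_{\sigma_I}(v)$ is the value of $p_\sigma$ at any extension of $v$ that is monomial in the $t_i$. So $p$ does not depend on the trivialisation. Note that $p(F)<1$ already implies that $F$ is tangent.

We use the results of \cite{BCHM} over $k$; they follow by spreading out over a base with function field $k$. We write $A=A_V$ for the log discrepancy.

\begin{dfn}
A \emph{boundary} is a finite formal sum $\Gamma=\sum\gamma_i\Gamma_i$ of prime divisors and nonzero mobile linear systems, with arbitrary positive real coefficients. Inequalities between boundaries are coefficientwise. Put $A_\Gamma(v)=A(v)-v(\Gamma)$, where the value of $v$ on a linear system is its minimum on the members.

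The pair $(V,\Gamma)$ is \emph{$\Sigma$-lc} if $A_\Gamma(F)\ge0$ for all tangent divisors $F$. In that case a \emph{$\Sigma$-place} is a tangent divisor with $A_\Gamma(F)=0$.
\end{dfn}

\begin{rem}\label{rem:operations}
We use the following facts without further mention.
\begin{enumerate}[(1)]
\item Since $V$ is klt, for each $\Gamma$ there is $C$ such that $v(\Gamma)\le CA(v)$ for all $v$.
\item The generic fibre of a contraction of a marked variety is marked, and a $\Sigma$-lc pair restricts to a $\Sigma$-lc pair.
\item Let $V\dasharrow V'$ be a birational map to a projective $\QQ$-factorial klt variety, extracting only tangent divisors. Then $V'$ is marked, with the same function $p$. Indeed, we can transform the divisors defining the torsor and replace them by Cartier multiples. Invariant fields descend under the corresponding isogeny.
\item The function $A_\Gamma$ is unchanged if we extract a divisor $F$ and give it the coefficient $1-A_\Gamma(F)$. If $K_V+\Gamma\equiv0$, it is unchanged by birational contractions.
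\end{enumerate}
\end{rem}

We now put Theorem~\ref{thm:ext} in the form that we need. Let $W\to V$ be a resolution, $\cD$ a set of prime divisors on $W$ that contains those of $V$, and $L=\sum L_EE$ a big $\QQ$-divisor on $W$. Put
\begin{equation}\label{eq:ell}
R_m=\{f\in k(V)\mid E(f)+mL_E\ge0\ \text{for all}\ E\in\cD\},\qquad
\ell_m(v)=\max_{0\ne f\in R_m}\frac{-v(f)}{m},\qquad \ell=\sup_m\ell_m .
\end{equation}
For each $v$, the number $\ell(v)$ is finite, and it is a concave homogeneous function of $L$. We write $\partial_Z\ell(v)$ for its one-sided derivative in the direction of a divisor $Z$.

\begin{pro}\label{pro:compare}
Let $\eta$ be a rational pluricanonical form on $V$ such that, for some $m$, the function $A_\eta+\ell_m$ is positive on all divisors over $V$. Let $S\subset\cD$ be finite. For each $E\in\cD\setminus S$, assume that $\Sigma$ is regular over $E$ and that $A_\eta(E)+L_E\ge1$. Let $Z=\sum_{E\in S}\zeta_EE$ with $\zeta_E\ge p(E)$. Then, for every divisor $F$ over $V$,
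\[
p(F)\le A_\eta(F)+\ell(F)+2\,\partial_Z\ell(F).
\]
\end{pro}

\begin{proof}
By continuity we may assume that the $\zeta_E$ are positive and rational. Replace $\eta$ by a power, so that its weight $q$ makes $qL$ integral. Let $D_1,\dots,D_b$ be the divisors on $W$ given by a rational trivialisation of the torsor, and put $D_0=qL$. Spread $W$ out over a smooth affine variety $B$ with function field $k$, which we shrink whenever necessary. Using a volume form on $B$, regard $\eta$ as a form over $\CC$.

Let $U$ be the $\GG_m^{b+1}$-torsor defined by $D_0,\dots,D_b$, over the complement of the horizontal divisors not in $\cD\setminus S$. The function field of $U\times\mathbb A^1$ is $k(V)(t_0,\dots,t_b,z)$. For $E\in S$, let $\widetilde E$ be the monomial extension of $E$ with weight $(D_i)_E$ on $t_i$ and weight $\zeta_E$ on $z$. It is proportional to a prime divisor. We apply Theorem~\ref{thm:ext} to the set formed by these divisors and all the prime divisors of $U\times\mathbb A^1$, with
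\[
\tilde\sigma=z\,\sigma\wedge t_0\partial_{t_0}\quad(\sigma\in\Sigma),\qquad
\tilde\eta=t_0\,\eta\otimes(\dlog t_0\wedge\dots\wedge\dlog t_b\wedge dz)^q .
\]
If $\tilde v$ is a monomial extension of $v$, then
\begin{equation}\label{eq:lift}
p_{\tilde\sigma}(\tilde v)=\max_Ip_{\sigma_I}(v)-\tilde v(z),\qquad
A_{\tilde\eta}(\tilde v)=A_\eta(v)+\tilde v(t_0)/q+\tilde v(z).
\end{equation}
Both $\tilde\sigma$ and $\tilde\eta$ are regular on $U\times\mathbb A^1$ by hypothesis. On the prime divisor proportional to $\widetilde E$ we have $p_{\tilde\sigma}\le0$, and $A_{\tilde\eta}$ exceeds the order of $z$, which is at least $1$. So both are regular there too. The ring $R$ is spanned by monomials $ft^az^c$, with $c\ge0$, such that $\divisor f+\sum a_iD_i+cZ$ is nonnegative along $\cD$.

Choose finitely many monomials in $R$ that generate the function field. Include among them generators of $\oo(B)$, the function $z$, and the $ft_0^a$ for $f$ in a basis of $R_{aq}$, with $a$ large and divisible. Since $L$ is big, we can also include monomials $ft_0^at_i^{\pm1}$ for all $i\geq1$. The hypothesis of Theorem~\ref{thm:ext} can be tested on a torus equivariant log resolution. So it suffices to consider monomial extensions $\tilde v$ that are nonnegative on the chosen monomials. If $v$ is nontrivial, then $A_{\tilde\eta}(\tilde v)\ge A_\eta(v)+\ell_{aq}(v)>0$; after shrinking $B$, this holds for all $v$ with centre over $B$. If $v$ is trivial, then $\tilde v(t_0)$ and $\tilde v(z)$ are nonnegative and not both zero. Thus the hypothesis holds.

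Finally, $\ell(F)$ is a concave homogeneous function of the divisor $\sum a_iD_i+cZ$, and $D_0$ is an interior point of its domain. So there is a linear function of $(a,c)$ that dominates it, whose coefficient of $a_0$ is $q\ell(F)$ and whose coefficient of $c$ is $\partial_Z\ell(F)$. Use the coefficients as weights for a monomial extension of $F$. This extension is nonnegative on $R$, and the result follows from Theorem~\ref{thm:ext} and \eqref{eq:lift}.
\end{proof}

\begin{cor}\label{cor:compare}
Let $V$ be a marked variety.
\begin{enumerate}[(1)]
\item Let $L$ be an ample $\QQ$-divisor with $K_V+L$ semiample. Let $S$ be a finite set of divisors over $V$, with rational numbers $c_E\geq0$ and real numbers $\zeta_E\ge p(E)$. Let $\fa_\bullet(t)$ be the base ideals of the series
\[
\{s\in H^0(mL)\mid E(s)\ge m(c_E-t\zeta_E)\ \text{for all}\ E\in S\}.
\]
Suppose that for $t=0$ the series is big and $\lct(\fa_\bullet(0))>1$. Then for all divisors $F$,
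\[
p(F)\le A(F)-F(\fa_\bullet(0))-2\,\tfrac{d}{dt}\big|_{0^+}F(\fa_\bullet(t)).
\]
\item We have $p\le A$. In particular, every divisor with $A(F)<1$ is tangent.
\item Let $E\subset V$ be a tangent prime divisor and $c>0$. If $(V,cE)$ is $\Sigma$-lc, then it is lc and all its lc places are tangent.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply the proposition to the pullback of $L$ minus $\sum c_EE$. Take for $\cD$ the divisors of $V$ together with $S$, and for $\eta$ a section of $q(K_V+L)$ that does not vanish at the centre of $F$. Part (2) is the case $S=\emptyset$.

For (3), let $c_0=\lct(V;E)$. Use (1) with $S=\{E\}$, $\zeta_E=0$ and $L$ sufficiently ample, and let $c_E$ increase to $c_0$. We get $p\le A_{c_0E}$. So the lc places of $(V,c_0E)$ are tangent, and hence $c\le c_0$.
\end{proof}

We also record a standard consequence of the theory of multiplier ideals.

\begin{lem}\label{lem:approx}
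Let $L$ be a big divisor on a resolution $W$ of $V$. There are constants $m_1$ and $C$ with the following property. For any nonzero graded linear series of $L$, with base ideals $\fb_\bullet$, and any $m$, there is a linear system in $|(m+m_1)L|$ whose base ideal $\mathfrak c$ satisfies $|F(\mathfrak c)-mF(\fb_\bullet)|\le CA(F)$ for all $F$.
\end{lem}

\begin{proof}
The asymptotic multiplier ideal $J=\mathcal J(\fb_\bullet^m)$ satisfies $mF(\fb_\bullet)-A_W(F)\le F(J)\le mF(\fb_\bullet)$. Moreover $J\otimes\oo(mL+H)$ is globally generated for a fixed divisor $H$; see \cite[\S\S11.1--11.2]{Laz}. Multiply by a fixed section of $m_1L-H$.
\end{proof}

\subsection{Extracting tangent divisors}

We use a theorem of Xu \cite[Theorem~1.1]{Xu}: a finite log canonical threshold $c$ of a graded sequence $\fa_\bullet$ on a klt variety is computed by a quasi-monomial valuation. Its centre can be taken to be the generic point of any given component of the cosupport of $\mathcal J(\fa_\bullet^c)$. To see this, choose a projection that is dominant and generically finite on that component, and apply the theorem to a suitable open subset of the geometric generic fibre.

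\begin{lem}\label{lem:limit}
Let $(V,\Gamma)$ be $\Sigma$-lc, and let $F_i$ be a sequence of divisors with $\max(p(F_i),A_\Gamma(F_i))/A(F_i)\to0$. Then there is a $\Sigma$-place whose centre contains the centres of infinitely many $F_i$. In particular:
\begin{enumerate}[(1)]
\item if there is no $\Sigma$-place, then $\max(p,A_\Gamma)\ge\ve A$ on all divisors, for some $\ve>0$;
\item there are only finitely many maximal centres of $\Sigma$-places.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w_i=F_i/A(F_i)$, and let $w$ be the pointwise limit of the $w_i$ along a nonprincipal ultrafilter. This is a valuation with $w(\Gamma)\ge1$, and $A(w)\le1$ by lower semicontinuity \cite{JM}. Let $c_0=\lct(V;\Gamma)$. Choose a very ample $L$ such that $L-2\Gamma$ and $K_V+\frac{c_0}2L$ are ample.

For $0\le\tau\le2$, let $\fa^\tau_\bullet$ be the base ideals of the series $\{s\in H^0(mL)\mid w(s)\ge\tau m\}$. For each $v$, the number $v(\fa^\tau_\bullet)$ is convex in $\tau$ and at most $\tau v(\Gamma)$. Thus $c=\lct(\fa^1_\bullet)$ lies in $[c_0,1]$. We claim that, for all divisors $F$,
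\begin{equation}\label{eq:claim}
p(F)\le A(F)-c\,F(\fa^1_\bullet).
\end{equation}

Fix rational numbers $c/2<c'<c$, $0<\tau<1$ and $0<\delta<1/4$. Choose $m_0$ with $m_0\lct(\fa^1_{m_0})>c'$. There is a set $J$ in the ultrafilter such that every $i\in J$ satisfies $p(w_i)\le\delta$ and $w_i(\Gamma)\ge3/4$, and also $w_i(s)\ge\tau m_0$ for all the sections $s$ defining $\fa^1_{m_0}$.

For a finite set $S\subset J$, let $\fb^{S,\tau}_\bullet$ be the base ideals of the series defined by $w_i(s)\ge\tau m$ for $i\in S$. Then $\lct(\fb^{S,\tau}_\bullet)>c'$. The number $F(\fb^{S,\tau}_\bullet)$ is convex in $\tau$, and at $\tau=3/2$ it is at most $2F(\Gamma)$. So for $\tau<1$ its slope is at most $4F(\Gamma)$. Corollary~\ref{cor:compare}(1), for $c'L$ and $\zeta_{F_i}=\delta A(F_i)$, gives
\[
p(F)\le A(F)-c'F(\fb^{S,\tau}_\bullet)+8\delta F(\Gamma).
\]
Let $m_1$ and $C$ be as in Lemma~\ref{lem:approx}, and fix $m$. The space $H^0((m+m_1)L)$ has finite dimension. So we can choose $S$ such that the conditions $w_i(s)\ge\tau m-C$ for $i\in S$ imply the same conditions for all $i\in J$, and hence for $w$. The linear system given by that lemma satisfies these conditions. Therefore
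\[
F(\fa_\bullet^{\tau_m})\le\frac{mF(\fb_\bullet^{S,\tau})+CA(F)}{m+m_1},\qquad\text{where}\quad\tau_m=\frac{\tau m-C}{m+m_1}.
\]
Letting $m\to\infty$ gives $\sup_SF(\fb^{S,\tau}_\bullet)\ge F(\fa^\tau_\bullet)$. Now let $\delta\to0$, $\tau\to1$ and $c'\to c$ to obtain \eqref{eq:claim}.

Let $v$ be a quasi-monomial valuation computing $c$. By continuity \eqref{eq:claim} holds for $v$, so $p(v)=0$. Also $A_\Gamma(v)\le(c-1)v(\fa^1_\bullet)\le0$. The valuation $v$ lies in the relative interior of a rational cone of monomial valuations on which $p$ and $A_\Gamma$ are linear. Since $p\ge0$, it vanishes on this cone. Since the pair is $\Sigma$-lc, $A_\Gamma\ge0$ on the cone. It follows that $c=1$ and that $A_\Gamma$ vanishes on the cone. A rational interior point gives a $\Sigma$-place with the same centre as $v$.

As $c=1$, the centre of $w$ lies in the cosupport of $\mathcal J(\fa^1_\bullet)$. We can therefore choose $v$ so that its centre contains that of $w$, which in turn contains the centres of infinitely many $F_i$.
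\end{proof}

\begin{lem}\label{lem:extract}
Let $(V,\Gamma)$ be $\Sigma$-lc, and $F$ an exceptional tangent divisor with $A_\Gamma(F)<1$. There is a birational morphism $V'\to V$ from a marked variety, with exceptional locus $F$ and with $-F$ relatively ample. If $-K_V$ is ample and $K_V+\Gamma\equiv0$, then $V'$ is of Fano type.
\end{lem}

\begin{proof}
Choose an ample $L$ with $K_V+L$ semiample and $L-\Gamma$ nef. In the Fano case take $L=-K_V$. For $0\le\tau<1$, let $\fa_\bullet^\tau$ be the base ideals of the big series $\{s\in H^0(mL)\mid F(s)\ge m\tau F(\Gamma)\}$. We use only values of $\tau$ for which $\tau F(\Gamma)$ is rational. Fix $\tau_0<1$ with $A_{\tau_0\Gamma}(F)<1$.

As before, $v(\fa^\tau_\bullet)$ is convex in $\tau$ and at most $\tau v(\Gamma)$. So on $[0,\tau_0]$ it is Lipschitz with constant $CA(v)$. By Lemma~\ref{lem:limit}(1), $\max(p,A_{\tau_0\Gamma})\ge\ve A$. If $\tau\le\tau_0$ and $\lct(\fa^\tau_\bullet)>1$, then Corollary~\ref{cor:compare}(1) gives
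\[
A(v)-v(\fa^\tau_\bullet)\ge\max(p(v),A_{\tau_0\Gamma}(v))\ge\ve A(v)
\]
for all divisors $v$. Starting from $\tau=0$, in steps of length at most $\ve/2C$, we reach $\lct(\fa^{\tau_0}_\bullet)>1$.

A general section of large degree now gives $\Delta\sim_\QQ L$ with $(V,\Delta)$ klt and $A_\Delta(F)<1$. So $F$ can be extracted, by \cite[Corollary~1.4.3]{BCHM}. In the Fano case, the crepant pullback of $(V,(1-\delta)\Delta)$ is a klt weak log Fano pair for small $\delta>0$.
\end{proof}

\begin{lem}\label{lem:adjunction}
Let $(V,F+\sum\gamma_i\Gamma_i)$ be $\Sigma$-lc, where $\dim V\geq2$ and $F\subset V$ is a tangent prime divisor. There is a marked variety $T$ with a birational morphism to $F$ such that, for all real numbers $c_i$,
\[
\Bigl(K_V+F+\sum c_i\Gamma_i\Bigr)\Big|_T\equiv K_T+\sum_{G}\Bigl(1-\frac{1-\sum_ik_{iG}c_i}{m_G}\Bigr)G+\sum c_iM_i .
\]
Here $G$ runs over prime divisors on $T$, the $k_{iG}\geq0$ are integers, $m_G\in\{1,2,\dots,\infty\}$, and each $M_i$ is a mobile linear system or zero. If $m_G>1$ then $G$ is tangent. For $c_i=\gamma_i$ the boundary on the right is $\Sigma$-lc.
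\end{lem}

\begin{proof}
By Corollary~\ref{cor:compare}(3), the pair $(V,F)$ is lc and its lc places are tangent. So the $\Gamma_i$ have multiplicity zero along these places. Pass to a $\QQ$-factorial dlt modification of $(V,F)$, and let $T$ be a small $\QQ$-factorialisation of the strict transform of $F$. The formula is the usual one for the different \cite[\S4.1]{Kollar}. The value $m_G=\infty$ occurs where $F$ meets another component of the reduced boundary.

To mark $T$, take the product of the given torsor with that of $\oo(aF)|_T$, where $aF$ is Cartier. Let $x$ be a local equation of $F$. Since $F$ is tangent, each $\sigma\in\Sigma$ has regular coefficients in a logarithmic frame containing $x\partial_x$. Setting $x=0$ in the coefficients gives an invariant field on the normal torsor.

We check that this field is regular over each $G$. If $m_G=\infty$, then $G$ is a normal crossing of two tangent divisors, and the field is logarithmic along $G$. Otherwise the ambient variety is, transversally to $G$, the quotient of a plane with coordinates $x,y$ by a cyclic group of order $m=m_G$, acting freely off the origin. On the cover, $\sigma$ is regular and logarithmic along $x=0$. Its restriction is regular, and is invariant under this group and under rescaling $x$. So it is invariant under multiplication of $y$ by $m$-th roots of unity. It therefore descends to a regular field, which is logarithmic along $G$ if $m>1$.

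Finally, let $G$ be any tangent divisor over $T$. On a suitable log resolution, $G$ is generically the transversal intersection of $F$ with another divisor. Let $v_s$ be the monomial valuation with weight $1$ on $F$ and weight $s$ on the other divisor. For small $s>0$ we have $p(v_s)=s\,p(G)=0$. The log discrepancy of $v_s$ for the given pair is $s$ times that of $G$ for the pair on $T$. So the latter is nonnegative.
\end{proof}

\subsection{Thresholds}

The \emph{$\Sigma$-threshold} of a boundary $\Xi$ is the supremum of the $c$ such that $(V,c\,\Xi)$ is $\Sigma$-lc. If it is finite, there is a $\Sigma$-place at the threshold, by Lemma~\ref{lem:limit}(1).

We prove an ascending chain condition by alternating between local and global statements, as in \cite{HMX,BZ}. Two known results are used, both over the algebraic closure of $k$.
\begin{itemize}
\item For $\ve>0$, the $\ve$-lc Fano varieties of a given dimension are bounded \cite[Theorem~1.1]{Birkar}.
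\item For numerically trivial projective lc pairs of a given dimension with coefficients in a DCC set, only finitely many coefficients occur \cite[Theorem~1.5]{HMX}.
\end{itemize}

\begin{lem}\label{lem:bound}
For each $d$ there is $C_d$ with the following property. Let $V$ be marked, with $1\le\dim V\le d$, and let $\Xi$ be a boundary with integer coefficients.
\begin{enumerate}[(1)]
\item The $\Sigma$-threshold of $\Xi$ is infinite or at most $C_d$.
\item If $(V,\Gamma)$ is $\Sigma$-lc, $K_V+\Gamma\equiv0$, $\Gamma\ge c\,\Xi$ and $\Xi$ is big, then $c\le C_d$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $d$. For (1), suppose that the threshold $c$ is finite and greater than $1$. Then a $\Sigma$-place $F$ is exceptional. Extract it, apply Lemma~\ref{lem:adjunction}, and pass to the generic fibre over the centre of $F$. Since $c>1$, we have $k_{iG}=0$ whenever $1<m_G<\infty$. So the strict transform of $\Xi$, which is ample over $V$, restricts to a big boundary with integer coefficients. Part (2) in lower dimension bounds $c$.

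For (2), we may assume by (1) that $F(\Xi)=0$ for all tangent $F$. Extract all the divisors with $A(F)<1$. They are tangent, so we get a canonical variety $V'$ on which the pullback $\Xi'$ of a general member of $\Xi$ is integral and big. Moreover $-K_{V'}-c\,\Xi'$ is pseudoeffective. The MMP ends with a Mori fibration whose generic fibre is a canonical Fano variety. Taking degrees in a bounded embedding of this fibre bounds $c$.
\end{proof}

\begin{pro}\label{pro:acc}
For each $d$ and each DCC set $I$ of positive reals there is $\delta>0$ with the following property. Let $(V,\Gamma)$ be $\Sigma$-lc, with $1\le\dim V\le d$. Let $\Gamma^+$ be a boundary with coefficients in $I$ such that $\Gamma\ge(1-\delta)\Gamma^+$. Then:
\begin{enumerate}[(1)]
\item $(V,\Gamma^+)$ is $\Sigma$-lc;
\item if $K_V+\Gamma\equiv0$, then $K_V+\Gamma^+$ is not big.
\end{enumerate}
\end{pro}

\begin{proof}
We use induction on $d$. We may assume that $I$ contains $1$ and is closed under addition. Take $\delta$ so small that $I$ does not meet $(1,1/(1-\delta)]$.

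Suppose that a tangent prime divisor $F$ has coefficient $1$ in both $\Gamma$ and $\Gamma^+$, and apply Lemma~\ref{lem:adjunction}. If $1<m_G<\infty$ then $\sum k_{iG}\gamma_i\le1$, and hence also $\sum k_{iG}\gamma_i^+\le1$. So the coefficients induced by $\Gamma^+$ lie in a DCC set depending only on $I$. By induction, for small $\delta$ we have:
\begin{itemize}
\item[$(*)$] There is no morphism from $F$, with generic fibre of positive dimension, for which $K_V+\Gamma$ is relatively numerically trivial and $K_V+\Gamma^+$ is relatively ample.
\end{itemize}

If (1) fails, the $\Sigma$-threshold $c$ of $\Gamma^+$ lies in $[1-\delta,1)$. By the choice of $\delta$, a $\Sigma$-place $F$ of $c\Gamma^+$ is exceptional. On its extraction $V'$, the divisor $K_{V'}+F+c\Gamma^+_{V'}$ is trivial over $V$, while $K_{V'}+F+\Gamma^+_{V'}$ is ample over $V$. This contradicts $(*)$, and proves (1).

For (2), consider a counterexample of \emph{level} $\delta$, meaning that $\Gamma\ge(1-\delta)\Gamma^+$. Then $\Gamma\ne0$, so the MMP for $K_V$ ends with a Mori fibration, whose generic fibre is again a counterexample. By induction the base is a point. From now on all counterexamples are Fano of Picard number one. If $d=1$, go directly to Step~3.

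\smallskip\noindent\emph{Step 1.} Let $F$ be a tangent divisor with $A_\Gamma(F)\le\delta$. We claim that there is a counterexample of level $\delta$ on which $F$ is a divisor, with coefficient $1-A_\Gamma(F)$ in $\Gamma$ and coefficient $1$ in $\Gamma^+$.

If $F\subset V$, its coefficient in $\Gamma^+$ is at most $1$ by (1), and we raise it to $1$. Otherwise extract $F$, obtaining $V'$ of Fano type. By (1), the divisor $K_{V'}+F+\Gamma^+_{V'}$ is at least the pullback of $K_V+\Gamma^+$, so it is big. The MMP for $-F$ does not contract $F$, and ends with a Mori fibration. By induction its base is a point. This proves the claim.

By the claim and $(*)$, there is $\delta_1>0$ such that no counterexample of level $\delta_1$ has a $\Sigma$-place.

\smallskip\noindent\emph{Step 2.} We show that, for some fixed small $\delta$, every counterexample of level $\delta$ has $\delta$-lc singularities. Otherwise there is a divisor $F$ with $A(F)<\delta$, and $F$ is tangent. By Step~1 we may assume that
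\[
\Gamma=(1-a)F+\Theta,\qquad \Gamma^+=F+\Theta^+,\qquad 0\le a\le\delta .
\]
If $\Theta^+=0$, then $(V,F)$ is lc by (1) and Corollary~\ref{cor:compare}(3), and $K_V+\beta F\equiv0$ for some $\beta\in[1-\delta,1)$. For small $\delta$ this contradicts \cite[Theorem~1.5]{HMX}.

So $\Theta^+\ne0$, and $\Theta\equiv\rho F$ for some $\rho>0$. Consider
\[
\Gamma_\lambda=\beta_\lambda F+\lambda\Theta,\qquad \beta_\lambda=1-a-(\lambda-1)\rho ,
\]
so that $K_V+\Gamma_\lambda\equiv0$. The $\lambda\ge0$ for which $\beta_\lambda\ge0$ and $(V,\Gamma_\lambda)$ is $\Sigma$-lc form a closed interval containing $1$. By Lemma~\ref{lem:bound}(2), this interval is bounded above by a constant $C$ depending only on $d$ and $I$.
\begin{itemize}
\item If $\rho\le\sqrt\delta$, let $\lambda$ be its right end. Then $\lambda\ge1$ and $\beta_\lambda\ge1-\delta-C\sqrt\delta$.
\item If $\rho>\sqrt\delta$, let $\lambda$ be its left end. Then $1-\delta\le\beta_\lambda\le1$, so $\lambda\ge1-\sqrt\delta$.
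\end{itemize}
In both cases $\Gamma_\lambda\ge(1-\delta_1)\Gamma^+$ if $\delta$ is small. Since $\lambda$ is an end of the interval and $\lambda,\beta_\lambda>0$, Lemma~\ref{lem:limit}(1) shows that $(V,\Gamma_\lambda)$ has a $\Sigma$-place. This contradicts Step~1.

\smallskip\noindent\emph{Step 3.} The varieties underlying counterexamples of sufficiently small level are therefore bounded. In a bounded embedding, $e=\deg(-K_V)$ is a bounded positive integer, while $\deg\Gamma^+\in I$ and
\[
e<\deg\Gamma^+\le e/(1-\delta).
\]
For small $\delta$ this contradicts the DCC.
\end{proof}

\begin{cor}\label{cor:model}
Let $\cH$ be a mobile linear system on a marked variety $V$. There is a birational morphism $V'\to V$ from a marked variety, extracting only tangent divisors, such that $F(\cH_{V'})=0$ for every tangent divisor $F$.
\end{cor}

\begin{proof}
Suppose that the $\Sigma$-threshold $c$ of $\cH$ is finite. Extract a $\Sigma$-place $F$ whose centre $Z$ is maximal. It is exceptional because $\cH$ is mobile, and it is the whole preimage of $Z$. The pair $(V',c\cH_{V'})$ is $\Sigma$-lc, and its $\Sigma$-places are those of $(V,c\cH)$ whose centre is not contained in $Z$. So the number of maximal centres drops. By Lemma~\ref{lem:limit}, after finitely many such steps the threshold strictly increases.

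If the threshold never becomes infinite, we get models $V_i$ with strictly increasing thresholds $c_i$. These have a finite limit $c$ by Lemma~\ref{lem:bound}(1). By Proposition~\ref{pro:acc}(1), the pair $(V_i,c\cH_{V_i})$ is $\Sigma$-lc for large $i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}}

From now on $k=\CC$.

\begin{lem}\label{lem:terminal}
A polyvector field that is regular on a klt variety $Y$ is regular along every divisor $F$ with $A_Y(F)\le1$. In particular, it is regular on any $\QQ$-factorial terminalisation of $Y$.
\end{lem}

\begin{proof}
Pass locally to the index one cover, and let $\Omega$ generate its canonical sheaf. Contracting $\Omega$ with the field $\sigma$ gives a reflexive form. On a klt variety such a form extends regularly to every resolution \cite[Theorem~1.4]{GKKP}. Let $\widetilde F$ be a divisor over $F$, with ramification index $e$. Then $\ord_{\widetilde F}\Omega=eA_Y(F)-1\le e-1$, so $\sigma$ has a pole of order at most $e-1$ along $\widetilde F$. A pole along $F$ would give one of order at least $e$.
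\end{proof}

Mark $X$ with the trivial torsor and a homogeneous basis $\Sigma$ of the finite dimensional space of polyvector fields regular on $X$ and $X'$. Choose a very ample divisor $H'$ on $X'$ with $K_{X'}+H'$ ample. By Corollary~\ref{cor:model} and Lemma~\ref{lem:terminal}, there is a birational morphism $V\to X$ from a terminal marked variety such that the transform $\cH$ of $|H'|$ on $V$ has multiplicity zero along all tangent divisors. By Lemma~\ref{lem:limit}(1) there is $\ve>0$ such that
\begin{equation}\label{eq:gap}
\max\bigl(p(F),\,A(F)-F(\cH)\bigr)\ge\ve A(F)\qquad\text{for all $F$ over $V$.}
\end{equation}

Choose a very ample $H$ on $V$ with $K_V+H$ ample. Let $W$ be a common resolution of $V$ and $X'$, and $\cD$ the set of prime divisors that lie on $V$ or on $X'$. For $s\in[0,1]$ put $L^s=(1-s)H+sH'$ on $W$, and define $\ell^s_m$ and $\ell^s$ by \eqref{eq:ell}.

\paragraph{A path of semiample divisors.}
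The number $\ell^s(F)$ is concave in $s$, and bounded in absolute value by $CA(F)$, on a neighbourhood of $[0,1]$. So it is Lipschitz on $[0,1]$ with constant $C'A(F)$. For rational $s$, the spaces $R_m$ form the complete series of the divisor obtained by adding to $L^s$ a large multiple of each divisor not in $\cD$. By Lemma~\ref{lem:approx}, $(\ell^s-\ell^s_m)/A$ is uniformly small for $m$ large and divisible.

Choose a fine rational partition of $[0,1]$ and a large divisible $m$. On a suitable smooth model $W'\to W$, for each point $s$ of the partition there is a big semiample $\QQ$-divisor $M^s$ with $F(M^s)=\ell^s_m(F)$ for all $F$. Interpolate linearly between these points. We obtain a path with $M^0=H$, $M^1=H'$ and $M^s\ge L^s$, such that
\begin{equation}\label{eq:path}
F(M^s)\le\ell^s(F)\le F(M^s)+\tfrac{\ve}4A(F)\qquad\text{for all $s$ and $F$.}
\end{equation}
Let $\Delta$ be the sum of the prime divisors of $W'$ not in $\cD$. We may assume that it has simple normal crossings. Put
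\[
D^s=K_{W'}+\tfrac12\Delta+M^s .
\]
These divisors are big. The ample models of $D^0$ and $D^1$ are $V$ and $X'$.

\paragraph{The divisors on the ample models.}
Let $s$ be rational, and $F$ a component of $\Delta$ that is not in the stable base locus of $D^s$. We claim that $F$ is tangent.

A section of a multiple of $D^s$ that does not vanish on $F$ is a rational pluricanonical form $\eta$. The function $v\mapsto A_\eta(v)+v(M^s)$ is positive on all divisors, is at least $1$ on $\cD$, and equals $\frac12$ at $F$. Since $M^s$ is semiample and at most $L^s$ along $\cD$, we have $v(M^s)\le\ell^s_{m'}(v)$ for divisible $m'$. So Proposition~\ref{pro:compare} applies with $S=\emptyset$. It gives $p\le N$, where $N=A_\eta+\ell^s$.

On the other hand, $\eta$ defines a section of a multiple of $K_V+L^s_V$, where $L^s_V$ is the pushforward of $L^s$. Hence
\[
N(F)\ge A(F)-F(L^s_V)+F(L^s)=A(F)-sF(\cH).
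\]
By \eqref{eq:gap} and \eqref{eq:path},
\[
\ve A(F)\le N(F)\le\tfrac12+\tfrac\ve4A(F).
\]
Therefore $p(F)\le N(F)\le\frac23$, which proves the claim. It follows that $\Sigma$ is regular on the ample model of $D^s$.

\paragraph{The chain.}
The $D^s$ form a piecewise linear path of klt adjoint divisors with big boundary. By finiteness of ample models \cite[Theorem~3.3]{HM}, there is a rational partition $0=s_0<\dots<s_r=1$ such that the ample model is constant on each $(s_{i-1},s_i)$ and has morphisms to the ample models at both ends. Let $Y_i$ be the ample model of $D^{s_i}$. The ample model on $(s_{i-1},s_i)$ has a small klt $\QQ$-factorialisation, and we let $Z_i$ be a $\QQ$-factorial terminalisation of this. By Lemma~\ref{lem:terminal}, $\Sigma$ is regular on $Z_i$. Composing $Z_1\to Y_0=V$ with $V\to X$ gives the required diagram. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

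We apply the method of Hacon and McKernan \cite{HM} to each roof of the diagram in Theorem~\ref{thm:chain}, much as in \cite[\S3]{CK}. It suffices to find a factorisation in which every birational model is a birational contraction of some $Z_i$.

Let $f\colon X\to S$ and $f'\colon X'\to S'$ be the Mori fibrations, and let $W$ be a smooth projective variety dominating all the $Z_i$. Let $\Theta_i$ be the pullback to $W$ of an ample $\QQ$-divisor on $Y_i$, so large that $K_W+\Theta_i$ is big. We take $\Theta_0$ to be a multiple of the pullback of $-K_X+f^\star H_S$, where $H_S$ is sufficiently ample on $S$. We choose $\Theta_r$ in the same way from $f'$.

For $\Theta$ in the segment $[\Theta_{i-1},\Theta_i]$, the divisor $\Theta$ is a pullback from $Z_i$. Since $Z_i$ is terminal, $K_W+\Theta$ has positive asymptotic order of vanishing along every exceptional divisor of $W\to Z_i$. These orders are continuous on the big cone. So the property persists when we replace the $\Theta_i$ by nearby general ample $\QQ$-divisors, as we now do. The orders cannot decrease when an ample divisor is subtracted. Hence the ample model of every big divisor in the triangle
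\[
\mathcal T_i=\{K_W+a\Theta_{i-1}+b\Theta_i\mid a,b\ge0,\ a+b\le1\}
\]
is a birational contraction of $Z_i$.

The vertex $K_W$ is not pseudoeffective, and the opposite edge consists of big divisors. As the $\Theta_i$ are general, $\mathcal T_i$ is transversal to the decomposition into ample models of \cite[Theorem~3.3]{HM}, taken in a space that spans $N^1(W)$. In particular, the segment from $K_W$ to $K_W+\Theta_i$ enters the pseudoeffective cone at an interior point of a facet of a chamber. This determines a Mori fibre space $X_i/S_i$. By \cite[Theorem~3.7]{HM}, walking along the pseudoeffective boundary in $\mathcal T_i$ factors $X_{i-1}/S_{i-1}\dasharrow X_i/S_i$ into Sarkisov links. The birational models in these links are the ample models of two dimensional chambers of $\mathcal T_i$. They are results of running the $K_W$-MMP \cite[Lemma~3.6]{HM}, so they are $\QQ$-factorial and terminal.

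It remains to identify the two ends. Before the perturbation, the segment for $\Theta_0$ entered the pseudoeffective cone at $K_{W/X}+f^\star H_S$. Every nearby class is the pullback of a class on $X$ close to $f^\star H_S$, plus an effective exceptional divisor. Since $\rho(X/S)=1$, such a class on $X$ is ample, or is the pullback of an ample class on $S$, or is not pseudoeffective. Thus $X_0/S_0=X/S$, and in the same way $X_r/S_r=X'/S'$.

Every prime divisor on a model in these links is a divisor on some $Z_i$. By Theorem~\ref{thm:chain}, all polyvector fields regular on $X$ and $X'$ are regular along it. \qed

\begin{thebibliography}{99}

\bibitem{Birkar} C.~Birkar. Singularities of linear systems and boundedness of Fano varieties. \emph{Ann. of Math.}, 193:347--405, 2021.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.}, 23:405--468, 2010.

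\bibitem{BZ} C.~Birkar and D.-Q. Zhang. Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs. \emph{Publ. Math. IH\'ES}, 123:283--331, 2016.

\bibitem{Blanc} J.~Blanc. Symplectic birational transformations of the plane. \emph{Osaka J. Math.}, 50:573--590, 2013.

\bibitem{BFJ} S.~Boucksom, C.~Favre, and M.~Jonsson. Differentiability of volumes of divisors and a problem of Teissier. \emph{J. Algebraic Geom.}, 18:279--308, 2009.

\bibitem{Corti} A.~Corti. Factoring birational maps of threefolds after Sarkisov. \emph{J. Algebraic Geom.}, 4:223--254, 1995.

\bibitem{CK} A.~Corti and A.-S. Kaloghiros. The Sarkisov program for Mori fibred Calabi--Yau pairs. \emph{Algebr. Geom.}, 3:370--384, 2016. arXiv:1504.00557.

\bibitem{Floris} E.~Floris. A note on the $G$-Sarkisov program. \emph{Enseign. Math.}, 66:83--92, 2020.

\bibitem{GKKP} D.~Greb, S.~Kebekus, S.~J. Kov\'acs, and T.~Peternell. Differential forms on log canonical spaces. \emph{Publ. Math. IH\'ES}, 114:87--169, 2011.

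\bibitem{Guenancia} H.~Guenancia. Semistability of the tangent sheaf of singular varieties. \emph{Algebr. Geom.}, 3:508--542, 2016.

\bibitem{GPSS} B.~Guo, D.~H. Phong, J.~Song, and J.~Sturm. Diameter estimates in K\"ahler geometry. \emph{Comm. Pure Appl. Math.}, 77:3520--3556, 2024.

\bibitem{HM} C.~D. Hacon and J.~McKernan. The Sarkisov program. \emph{J. Algebraic Geom.}, 22:389--405, 2013.

\bibitem{HMX} C.~D. Hacon, J.~McKernan, and C.~Xu. ACC for log canonical thresholds. \emph{Ann. of Math.}, 180:523--571, 2014.

\bibitem{JM} M.~Jonsson and M.~Musta\c{t}\u{a}. Valuations and asymptotic invariants for sequences of ideals. \emph{Ann. Inst. Fourier}, 62:2145--2209, 2012.

\bibitem{KS} S.~Kebekus and C.~Schnell. Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities. \emph{J. Amer. Math. Soc.}, 34:315--368, 2021.

\bibitem{Kollar} J.~Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge University Press, 2013.

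\bibitem{Kolodziej} S.~Ko{\l}odziej. The complex Monge--Amp\`ere equation. \emph{Acta Math.}, 180:69--117, 1998.

\bibitem{Laz} R.~Lazarsfeld. \emph{Positivity in algebraic geometry II}. Springer, 2004.

\bibitem{Rains} E.~M. Rains. Birational morphisms and Poisson moduli spaces. arXiv:1307.4032.

\bibitem{Tian} G.~Tian. On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$. \emph{Invent. Math.}, 89:225--246, 1987.

\bibitem{Trusiani} A.~Trusiani. A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations. arXiv:2605.30063.

\bibitem{Usnich} A.~Usnich. Symplectic automorphisms of $\mathbb{CP}^2$ and the Thompson group T. arXiv:math/0611604.

\bibitem{Xu} C.~Xu. A minimizing valuation is quasi-monomial. \emph{Ann. of Math.}, 191:1003--1030, 2020.

\bibitem{Yau} S.-T. Yau. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation,~I. \emph{Comm. Pure Appl. Math.}, 31:339--411, 1978.

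\end{thebibliography}

\end{document}
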